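\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,bm,enumitem}
\usepackage[left=3.3cm, right=3.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{probl}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\Lang}{\mathscr{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\suppt}{\operatorname{suppt}}
\newcommand{\conv}{\operatorname{conv}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

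\begin{document}
\title[Parity and maximal lineability]{Parity and maximal lineability for sequences\\ with finitely many accumulation points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a subspace of $\ell_\infty$ of uncountable dimension whose non-zero elements are non-convergent sequences with finitely many accumulation points. We prove that the numbers of accumulation points which occur in $V$ meet every arithmetic progression, and even every Bohr open set, that contains an odd integer. In particular, the bounded sequences with an even number of accumulation points do not form an $\omega_1$-lineable set, while those with an odd number are known to form a $\mathfrak c$-lineable one. For an eventually periodic set $A$, it follows that the sequences whose number of accumulation points lies in $A$ form a maximal lineable set if and only if $A$ contains all large odd integers. We also show that every finite subset of a grid with bounded sides and large dimension has a one-dimensional projection of odd cardinality.
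\end{abstract}
\maketitle

\section{Introduction}\label{sec: intro}
For a cardinal $\kappa$, one calls a subset $M$ of a vector space \emph{$\kappa$-lineable} when some subspace of dimension $\kappa$ lies in $M\cup\{0\}$. \emph{Lineable} means $\omega$-lineable and, for subsets of $\ell_\infty$, \emph{maximal lineable} means $\mathfrak c$-lineable. Write $\rL_x$ for the set of accumulation points of a real sequence $x\in\ell_\infty$ and, for $A\subseteq\{2,3,\dots\}$, put
\begin{equation*}
 \rL(A)\coloneqq\{x\in\ell_\infty\colon |\rL_x|\in A\}.
\end{equation*}
Leonetti, Russo, and Somaglia \cite{LRS} discovered that the linear structure of $\rL(A)$ depends on the arithmetic of $A$. They proved that $\rL(A)$ is not lineable if $A$ is finite or very sparse, whereas it is $\mathfrak c$-lineable for $A=\{3,5,7,\dots\}$ \cite[Theorem 5.9]{LRS}. The reason for the latter fact is a symmetry: a finite subset of $\R$ that is symmetric and contains $0$ has odd cardinality. No such mechanism is known for the even numbers, and \cite[Problem 6.3]{LRS} asks if $\rL(\{2,4,6,\dots\})$ is lineable. More generally, one would like to know which congruence conditions can be satisfied throughout a large subspace.

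Menet and Papathanasiou \cite{MP} showed that $A\cap(A-k)$ is infinite for some $k\geq1$ if $\rL(A)$ is lineable, and that one can take $k=1$ if $\rL(A)$ is densely lineable. They also found sets $A$ with very long gaps for which $\rL(A)$ is lineable, but not $\omega_1$-lineable. For the even numbers these results exclude dense subspaces, but they put no bound on the dimension. A two-dimensional example, due to Ravasini, is described at the end of \cite{LRS}. It is stated in the preprint \cite{FS} that there is no three-dimensional one. However, the argument there needs a functional that identifies exactly one pair of points of a given finite subset of $\R^3$, and parallel pairs can prevent this. Indeed, Kalmanovich and Nivasch \cite{KN2} built, for every $d$, finite sets spanning $\R^d$ that meet an even number of lines in each direction; such a set has no functional of this kind. The three-dimensional question is treated as open in \cite{KN1,KN2}. \smallskip

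In this paper we solve the congruence problem in uncountable dimension: the symmetry above accounts for the only possible restriction. Our main result (Theorem \ref{thm: main}) is that \emph{if $\rL(A)$ is $\omega_1$-lineable, then $A$ has infinitely many elements in every arithmetic progression that contains an odd integer}. The same is true with open sets of the Bohr topology in place of progressions. Thus, $\rL(\{2,4,6,\dots\})$ is not $\omega_1$-lineable (Corollary \ref{cor: even}). Moreover, for eventually periodic $A$, the set $\rL(A)$ is $\omega_1$-lineable if and only if it is maximal lineable, if and only if $A$ contains all large odd integers (Corollary \ref{cor: periodic}). These facts come from a finite statement, Theorem \ref{thm: finite}, which applies to every space with sufficiently many independent vectors having a bounded number of accumulation points. We do not settle \cite[Problem 6.3]{LRS} in full, since that theorem does not cover all spaces of countable dimension.

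The proof has two independent parts. In Section \ref{sec: odd} we find a vector with an odd number of accumulation points. It is not constructed explicitly: we obtain a linear identity between several numbers of accumulation points, in which the zero subspace contributes the term $1$. In Section \ref{sec: rigid} we find many simplices of joint accumulation points, each with at most two homothetic copies. Collapsing faces of these simplices changes the number of accumulation points according to a polynomial whose leading coefficients are $\pm1$ or $\pm2$. The two parts are combined in Section \ref{sec: lineability}, and Section \ref{sec: final} contains a geometric reformulation and two problems.

\section{Preliminaries}\label{sec: prelim}
Scalars are real and subspaces need not be closed. We set $[n]\coloneqq\{1,\dots,n\}$. The subspace of $\ell_\infty$ formed by the sequences with finitely many accumulation points is denoted by $\mathcal F$. A finite tuple in $\mathcal F$ is \emph{free} if none of its non-trivial linear combinations is convergent, and it is \emph{$k$-bounded} if each entry has at most $k$ accumulation points. A \emph{homothety} of $\R^d$ is a map $p\mapsto\lambda p+t$ with \emph{ratio} $\lambda\neq0$; translations are included.

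\begin{nota}
For a tuple $\bm x=(x_1,\dots,x_d)$ in $\mathcal F$, let $P(\bm x)$ be the set of accumulation points of the sequence $(x_1(n),\dots,x_d(n))_{n\in\omega}$ in $\R^d$. If $W=\Span\bm x$, we put $N(W)\coloneqq|P(\bm x)|$.
\end{nota}

The set $P(\bm x)$ is finite and non-empty and, by compactness, $P(T\bm x)=T[P(\bm x)]$ for every linear map $T$. Hence $N(W)$ depends only on $W$, and $N(\{0\})=1$.

\begin{lem}\label{lem: cosets}
Let $\bm x=(x_1,\dots,x_d)$ be a basis of $W\subseteq\mathcal F$ and $U$ be a proper subspace of $\R^d$. The number of cosets of $U$ that meet $P(\bm x)$ equals $|\rL_z|$ for some non-zero $z\in W$. In particular, this applies to $N(W)$.
\end{lem}
\begin{proof}
Apply to $\bm x$ a non-zero functional that vanishes on $U$ and separates the finitely many cosets in question.
\end{proof}

We shall encode $P(\bm x)$ by words. Let $A^*$ be the set of finite words over an alphabet $A$; a \emph{subword} is obtained by deleting any letters. If $b_j(1)<b_j(2)<\cdots$ are the accumulation points of $x_j$, the \emph{word set} of $\bm x$ consists of the words $w_1\dots w_d$ with $(b_j(w_j))_{j\leq d}\in P(\bm x)$. A non-empty language $\Lang\subseteq[k]^*$ is \emph{spreadable} if, for all $n$ and $j\leq n+1$, deleting the $j$-th letter maps $\Lang_{n+1}$ onto $\Lang_n$; here $\Lang_n\coloneqq\Lang\cap[k]^n$. An \emph{$\Lang$-tuple} of length $n$ is a free tuple whose entries have exactly $k$ accumulation points and whose word set is $\Lang_n$. Subtuples of $\Lang$-tuples are again $\Lang$-tuples. Note that the values $b_j(a)$ are arbitrary and vary with $j$. The next lemma is the usual extraction of a spreading model, \emph{cf.}~\cite{BS}.

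\begin{lem}\label{lem: Ramsey}
Consider a family of free $k_0$-bounded tuples of unbounded lengths. There are $k\leq k_0$ and a spreadable $\Lang\subseteq[k]^*$ such that, for every $n$, some member of the family has a subtuple which is an $\Lang$-tuple of length $n$.
\end{lem}
\begin{proof}
By Ramsey's theorem, for every $n$ some member has a subtuple of length $n$ in which any two subtuples of equal length have the same word set. By a diagonal argument, along a subsequence of values of $n$ the word set of each fixed length is eventually constant. Let $\Lang$ be the union of the limits.
\end{proof}

Fix a spreadable $\Lang\subseteq[k]^*$. For a language $Q$ and a word $w$, put $w^{-1}Q\coloneqq\{u\colon wu\in Q\}$. By a theorem of Higman and Haines \cite{Haines,Higman}, a language over a finite alphabet that is closed under subwords is regular; in other words, there are only finitely many sets $w^{-1}\Lang$. Let $\mathscr Q$ be the family of all unions of such sets, $\emptyset$ included, and let $H\coloneqq|\mathscr Q|$. Each $Q\in\mathscr Q$ is closed under subwords, and spreadability gives
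\begin{equation}\label{eq: quotients}
 w^{-1}Q\in\mathscr Q,\qquad w^{-1}Q\subseteq Q,\qquad Q=\bigcup_{a\in[k]}a^{-1}Q.
\end{equation}
In particular, while a word $w\in\Lang$ is read from left to right, its \emph{residual} $(w_1\dots w_j)^{-1}\Lang$ changes fewer than $H$ times. A letter that leaves a non-empty residual $Q$ unchanged belongs to
\begin{equation}\label{eq: A(Q)}
 A(Q)\coloneqq\{a\colon a^{-1}Q=Q\},\qquad\text{and}\qquad A(Q)^*\subseteq Q.
\end{equation}
We also need to know when a set of words leaves $Q$ unchanged. For this we use the standard decomposition of a downward closed set into ideals.

\begin{lem}\label{lem: stable}
For every non-empty $Q\in\mathscr Q$ there is a non-empty family $\mathscr A_Q$ of non-empty subsets of $[k]$ with the following property. A finite set $\Omega$ of words satisfies $\bigcup_{w\in\Omega}w^{-1}Q=Q$ if and only if $\Omega$ meets $A^*$ for every $A\in\mathscr A_Q$.
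\end{lem}
\begin{proof}
An \emph{ideal} is a non-empty set of words, closed under subwords, in which any two elements are subwords of a common element. By Zorn's lemma, $Q$ is the union of the maximal ideals contained in it. For such an ideal $I$, put $A_I\coloneqq\{a\colon aI\subseteq I\}$. If $w\in A_I^*$, then $wI\subseteq I$, so $I\subseteq w^{-1}Q$. Conversely, if $I\subseteq w^{-1}Q$, the subwords of the elements of $wI$ form an ideal between $I$ and $Q$. By maximality it equals $I$, whence $w\in A_I^*$.

An ideal that is covered by finitely many sets closed under subwords is contained in one of them. Therefore the family of the sets $A_I$ has the required property. Taking $\Omega=[k]$ and using \eqref{eq: quotients}, we see that these sets are non-empty.
\end{proof}

\section{An odd number of accumulation points}\label{sec: odd}
The goal of this section is Theorem \ref{thm: odd}, which produces large subspaces $W$ with $N(W)$ odd. The idea is best seen in the case of independent sequences.

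\begin{example}\label{ex: product}
Let $x_0,x_1,\ldots\in\mathcal F$ be non-convergent and suppose that $P(x_0,\dots,x_n)=\rL_{x_0}\times\dots\times\rL_{x_n}$ for every $n$. Let $\Pi$ range over the subsets of $\rL_{x_0}$ with at least two points. Using disjoint blocks of $x_1,x_2,\dots$, let $y_\Pi$ be a sum of $|\Pi|-1$ of these vectors, rescaled so that the diameters of their sets of accumulation points are the consecutive gaps of $\Pi$. If $r(\Pi,\Pi')$ is the number of translates of $\Pi$ contained in $\rL_{y_{\Pi'}}$, then $r(\Pi,\Pi)=1$. Put $Z_S\coloneqq\Span\{y_\Pi-x_0\colon \Pi\in S\}$. By inclusion--exclusion,
\begin{equation*}
 N(\R x_0+Z_S)-N(Z_S)=\sum_\Pi(-1)^{|\Pi|}\prod_{\Pi'\in S}r(\Pi,\Pi').
\end{equation*}
Multiply by $(-1)^{|S|}$ and sum over all $S$. The right-hand side vanishes, as $\prod_{\Pi'}(1-r(\Pi,\Pi'))=0$. Since $N(Z_\emptyset)=1$, one of the non-zero spaces on the left has odd $N$.
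\end{example}

In general several alphabets have to be handled at once, and the following lemma replaces the choice of $y_\Pi$. It starts by sliding finite sets until their convex hulls just touch, a device that appears in \cite[Section 2]{MP}.

\begin{lem}\label{lem: pin}
Let $k,s\geq1$ and $\ell\coloneqq(k+1)s^22^s$. Take functions $b_1,\dots,b_\ell\colon[k]\to\R$, non-empty sets $A_1,\dots,A_s\subseteq[k]$, and scalars $\xi_1,\dots,\xi_s$, not all equal. For $c\in\R^\ell$ consider the sumsets $Y_i(c)\coloneqq\sum_jc_jb_j[A_i]$. Then there are $c\neq0$ and $\theta\in\R$ such that $\bigcap_{i}(Y_i(c)+\theta\xi_i)$ is a singleton.
\end{lem}
\begin{proof}
Say that a triple $(c,\theta,\tau)$ with $c\neq0$ has \emph{type} $(p,q)\in[s]^2$ and \emph{rank} $r$ if
\begin{gather*}
 \tau-\theta\xi_i\in\conv Y_i(c)\ \text{ for all } i,\qquad \tau-\theta\xi_i\in Y_i(c)\ \text{ for } i\leq r,\\
 \tau-\theta\xi_p=\max Y_p(c),\qquad \tau-\theta\xi_q=\min Y_q(c).
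\end{gather*}
For a triple of rank $s$ the intersection in the statement is $\{\tau\}$.

Every set of $k+1$ coordinates supports a triple of rank $0$. Indeed, it supports some $c\neq0$ with $\sum_jc_jb_j(a)=0$ for all $a\in[k]$, so that $0\in Y_i(c)$ for all $i$. The set of those $\theta$ for which the intervals $\conv Y_i(c)+\theta\xi_i$ have a common point is therefore non-empty. It is compact, because the $\xi_i$ are not all equal. At its maximum, the largest left endpoint of the intervals equals their smallest right endpoint, and we let $\tau$ be this number. Consequently, there are $2^s$ triples of rank $0$, with the same type and disjoint supports.

It now suffices to merge two such triples $(c,\theta,\tau)$ and $(c',\theta',\tau')$ of rank $r<s$ into one of rank $r+1$. The supports being disjoint, $Y_i(\beta c+\alpha c')=\beta Y_i(c)+\alpha Y_i(c')$. So every non-trivial combination of the triples with non-negative coefficients has the same type and rank $r$. Take
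\begin{equation*}
 \alpha\coloneqq\max Y_{r+1}(c)-(\tau-\theta\xi_{r+1}),\qquad \beta\coloneqq(\tau'-\theta'\xi_{r+1})-\min Y_{r+1}(c').
\end{equation*}
If $\alpha=0$, the first triple has rank $r+1$. Otherwise $\beta(c,\theta,\tau)+\alpha(c',\theta',\tau')$ has rank $r+1$, because
\begin{equation*}
 \beta(\tau-\theta\xi_{r+1})+\alpha(\tau'-\theta'\xi_{r+1})=\beta\max Y_{r+1}(c)+\alpha\min Y_{r+1}(c').\qedhere
\end{equation*}
\end{proof}

\begin{thm}\label{thm: odd}
Let $\Lang\subseteq[k]^*$ be spreadable. There is $k_1$ such that, for every $n\geq1$, the span of every sufficiently long $\Lang$-tuple has a subspace $W$ that contains a free $k_1$-bounded tuple of length $n$ and for which $N(W)$ is odd.
\end{thm}
\begin{proof}
Let $\ell$ be given by Lemma \ref{lem: pin} for $s=k2^k$, and put $k_1\coloneqq k^{\ell+1}$. A \emph{state} is a family $\bQ=(Q_p)_{p\in\Lang_n}$ of elements of $\mathscr Q$ whose \emph{support} $\{p\colon Q_p\neq\emptyset\}$ is non-empty. It is \emph{pure} if the support is a singleton, and \emph{mixed} otherwise. We order states by coordinatewise inclusion, and we list the mixed ones as $\bQ^1,\dots,\bQ^R$ in such a way that larger states come first. Let $G$ be the free abelian group on the states; the family with empty support is identified with $0\in G$.

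Take an $\Lang$-tuple $(x_j)$ of length $n+nR\ell$ and put $X\coloneqq\Span\{x_1,\dots,x_n\}$. Split the remaining indices into $nR$ consecutive blocks of length $\ell$. The first $n$ blocks are assigned to $\bQ^1$, the next $n$ to $\bQ^2$, and so on.

Let $B$ be a block assigned to the mixed state $\bQ$. There is $i\leq n$ such that $\xi(p)\coloneqq b_i(p_i)$ is not constant on the support of $\bQ$. There are at most $s$ distinct pairs $(A,\xi(p))$ with $p$ in this support and $A\in\mathscr A_{Q_p}$. We apply Lemma \ref{lem: pin} to these pairs, repeated if necessary, and to $(b_j)_{j\in B}$. With the resulting $c$ and $\theta$, define
\begin{equation*}
 z_B\coloneqq\theta x_i+\sum_{j\in B}c_jx_j,\qquad \psi_B(p,w)\coloneqq\theta\xi(p)+\sum_{j\in B}c_jb_j(w_j)\quad(p\in\Lang_n,\ w\in[k]^B).
\end{equation*}
The vectors $z_B$ form a free $k_1$-bounded tuple. For an arbitrary state $\bQ'$, let
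\begin{equation*}
 M_B\bQ'\coloneqq\sum_{\tau\in\R}\Bigl(\bigcup\{w^{-1}Q'_p\colon\psi_B(p,w)=\tau\}\Bigr)_{p\in\Lang_n}.
\end{equation*}
The sum has finitely many non-zero terms and defines an endomorphism of $G$. By \eqref{eq: quotients}, all the states in it are below or equal to $\bQ'$. When $\bQ'=\bQ$, Lemma \ref{lem: stable} shows that the term indexed by $\tau$ equals $\bQ$ precisely if $\tau$ lies in the intersection from Lemma \ref{lem: pin}. So $\bQ$ has coefficient $1$ in $M_B\bQ$.

Let $M_r$ be the composition of the $n$ operators $M_B$ assigned to $\bQ^r$, the earlier blocks acting first. Then $(\mathrm{Id}-M_r)\bQ^r$ is a combination of states strictly below $\bQ^r$. Hence, if $G_r$ is generated by the pure states together with $\bQ^r,\dots,\bQ^R$, then $\mathrm{Id}-M_r$ maps $G_r$ into $G_{r+1}$. It follows that the range of
\begin{equation*}
 \Theta\coloneqq(\mathrm{Id}-M_R)\cdots(\mathrm{Id}-M_1)
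\end{equation*}
consists of combinations of pure states. Let $\rho$ be the endomorphism that sends a state to the sum of its restrictions to the single points of its support. It fixes the pure states and it commutes with each $M_B$, since the latter is defined separately for each $p$. Therefore
\begin{equation}\label{eq: Theta}
 \Theta\rho=\rho\Theta=\Theta.
\end{equation}

Let $\bQ^0\coloneqq(p^{-1}\Lang)_{p\in\Lang_n}$ and let $\e\colon G\to\Z$ be the sum of the coefficients. For blocks $B_1<\dots<B_t$, the integer $\e(M_{B_t}\cdots M_{B_1}\bQ^0)$ is the number of distinct tuples
\begin{equation*}
 \bigl(\psi_{B_1}(p,w^1),\dots,\psi_{B_t}(p,w^t)\bigr),\qquad pw^1\dots w^t\in\Lang.
\end{equation*}
Since subtuples of $\Lang$-tuples are $\Lang$-tuples, this is $N(\Span\{z_{B_1},\dots,z_{B_t}\})$. If $\bQ^0$ is replaced by $\rho\bQ^0$, the tuples are counted separately for each $p$, which amounts to adding $X$ to the span. For $S\subseteq[R]$, let $Z_S$ be the span of the $z_B$ assigned to the states $\bQ^r$, $r\in S$. Applying \eqref{eq: Theta} to $\bQ^0$ and expanding, we obtain
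\begin{equation*}
 \sum_{S\subseteq[R]}(-1)^{|S|}N(X+Z_S)=\sum_{S\subseteq[R]}(-1)^{|S|}N(Z_S).
\end{equation*}
As $N(Z_\emptyset)=1$, another term of this identity is odd. The corresponding space contains $x_1,\dots,x_n$ or at least $n$ of the vectors $z_B$, as required.
\end{proof}

\section{Rigid systems of simplices}\label{sec: rigid}
We now look for controlled ways to change the number of accumulation points. Given $J\geq1$ and $m\geq2$, put $E\coloneqq[J]\times[m]$, $E_i\coloneqq\{i\}\times[m]$, and
\begin{equation*}
 Z\coloneqq\Bigl\{\alpha\in\R^E\colon\sum_{v\in E_i}\alpha(v)=0\text{ for every } i\Bigr\}.
\end{equation*}
To points $(q_v)_{v\in E}$ of a finite set $P\subseteq\R^d$ we associate the sets $\Delta_i\coloneqq\{q_v\colon v\in E_i\}$ and the map $T\alpha\coloneqq\sum_v\alpha(v)q_v$. If $T$ is injective on $Z$, every non-empty $\Gamma\subseteq P$ that lies in a coset of $T[Z]$ is a translate of $T[\Lambda]$, for a set $\Lambda\subseteq Z$ which is unique up to translation. We then let $\suppt\Gamma$ be the set of $v\in E$ such that $\alpha(v)$ is not constant for $\alpha\in\Lambda$.

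\begin{defn}
The points $(q_v)_{v\in E}$ form a \emph{rigid $(J,m)$-system} in $P$ if:
\begin{enumerate}[label=(R\arabic*)]
 \item\label{R1} $T$ is injective on $Z$;
 \item\label{R2} every $\Gamma$ as above with $|\suppt\Gamma|\geq m$ is a homothetic image of some $\Delta_i$;
 \item\label{R3} for each $i$, at most two homotheties map $\Delta_i$ into $P$.
\end{enumerate}
\end{defn}

Conditions \ref{R1} and \ref{R2} are preserved when some $\Delta_i$ is replaced by a homothetic image contained in $P$. They are also preserved when $P$ is a coordinate projection of a set $P'$ and the $q_v$ are lifted to $P'$ in any way, because a subset of $P'$ and its projection then have the same $\Lambda$.

The construction of rigid systems rests on two lemmata. The first one will give \ref{R3}. Let $P\subseteq\R^d$ be finite, $\pi$ be the projection onto the first $n$ coordinates, and $p,q\in\R^n$. Let $\mathscr H$ be a finite non-empty set of homotheties of $\R^n$, with ratios $\e_h=\pm1$, that map $p$ and $q$ into $\pi[P]$. For $h\in\mathscr H$, let $(p_h,q_h)$ be the pair of points of $P$ over $(h(p),h(q))$ for which $\e_h(p_h-q_h)$ is lexicographically largest. This pair is unique, as it consists of the maximum of one fibre and the minimum of the other. We call $h$ \emph{widest} if it maximises $\e_h(p_h-q_h)$ over $\mathscr H$.

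\begin{lem}\label{lem: widest}
Let $h,h'\in\mathscr H$, with $h$ widest. Let $g$ be a homothety of $\R^d$ that induces $h'h^{-1}$ on $\R^n$ and maps $p_h$ and $q_h$ into $P$. Then $h'$ is widest as well and $g$ is determined by $h'$.
\end{lem}
\begin{proof}
The pair $(g(p_h),g(q_h))$ lies over $(h'(p),h'(q))$ and $\e_{h'}(g(p_h)-g(q_h))=\e_h(p_h-q_h)$. So $h'$ is widest and $g(p_h)=p_{h'}$. This equation and the ratio determine $g$.
\end{proof}

The second lemma concerns a single coordinate. Let $2\leq\nu\leq k$ and let $B\subseteq\R$ have $k$ elements. Take sets $B_v\subseteq B$ of cardinality $\nu$ ($v\in E$), finitely many vectors $\alpha_l\in\R^E$, and sets $C_l\subseteq B$ of cardinality at most $\nu$. We say that $z\in\R^E$ is \emph{soluble} if there is $t\in\R$ such that $\alpha_l\cdot z+t\in C_l$ for all $l$.

\begin{lem}\label{lem: local}
There is $m_0$, depending only on $k$, with the following properties.
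\begin{enumerate}[label={\normalfont(\roman*)}]
 \item\label{local 1} Suppose that the vectors $\alpha_l$ fail to agree in at least $m_0$ coordinates. Suppose also that, for every $F\subseteq E$ with $|F|\leq m_0$, the entries of $z$ outside $F$ can be fixed so that $z$ is soluble for all choices of $z(v)\in B_v$, $v\in F$. Then there is $\gamma\in\R^E$ such that each $\alpha_l-\gamma$ has at most one non-zero entry.
 \item\label{local 2} Suppose that the vectors are $\alpha_v=\lambda\bm1_{\{v\}}$, where $\lambda\neq0$ and $v$ ranges over at least $m_0$ elements of $E$, and that $|C_u|<\nu$ for some $u$. Then some $z\in\prod_vB_v$ is not soluble.
\end{enumerate}
\end{lem}
\begin{proof}
We use the inequality $|Y+Y'|\geq|Y|+|Y'|-1$ for non-empty finite sets of reals.

\ref{local 1}. Let $\delta$ be the difference of two of the vectors $\alpha_l$. For soluble $z$ we have $\delta\cdot z\in B-B$. Hence $\delta$ has fewer than $k^2$ non-zero entries, since varying $k^2$ of the corresponding entries of $z$ would give more than $k^2$ values. Varying one entry, we see that each $\delta(v)$ is a quotient of an element of $(B-B)-(B-B)$ by a non-zero element of $B-B$. So there are at most $k^6$ possible entries.

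Fix one of the vectors, $\alpha_0$. The differences $\alpha_l-\alpha_0$ have at least $m_0/k^2$ distinct supports. We apply the sunflower lemma \cite{ER} to these supports, and then the pigeonhole principle to the entries on the kernel and to the sets $C_l$. If $m_0$ is large, this yields $\gamma\in\R^E$, $C\subseteq B$, and $2k^2+k$ indices $l$ such that $\gamma-\alpha_0$ has fewer than $k^2$ non-zero entries, $C_l=C$, and the vectors $\delta_l\coloneqq\alpha_l-\gamma$ are non-zero and disjointly supported.

Now take any index $l'$. As $\alpha_{l'}-\gamma$ has fewer than $2k^2$ non-zero entries, its support is disjoint from those of $\nu$ of the vectors $\delta_l$. Let $F$ be the union of these $\nu+1$ supports; we may assume $|F|\leq m_0$. Each form $\delta_l\cdot z$ takes at least $\nu$ values, so we can fix $z$ on the supports of the $\nu$ chosen vectors in such a way that the numbers $\delta_l\cdot z$ form a set $Y$ of cardinality $\nu$. Let $z$ vary on the support of $\alpha_{l'}-\gamma$, and let $t$ witness that $z$ is soluble. The number $t'\coloneqq t+\gamma\cdot z$ satisfies $Y+t'\subseteq C$. Thus $Y+t'=C$, and $t'$ does not depend on $z$. Therefore $(\alpha_{l'}-\gamma)\cdot z\in C_{l'}-t'$ takes at most $\nu$ values. Two non-zero entries would produce at least $2\nu-1>\nu$ values.

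\ref{local 2}. If $m_0>k2^k$, there are $\nu$ indices $v\neq u$ with the same set $C_v$. Give them distinct values $z(v)\in B_v$. As above, this leaves at most one possibility for $t$, and then $\lambda z(u)+t\notin C_u$ for some $z(u)\in B_u$.
\end{proof}

\begin{thm}\label{thm: rigid}
Let $\Lang\subseteq[k]^*$ be spreadable. There is $m$ such that for every $J$ there is $n$ with the following property. If a finite-dimensional subspace $W$ of $\mathcal F$ contains an $\Lang$-tuple of length $n$ and $\bm y$ is a basis of $W$, then $P(\bm y)$ contains a rigid $(J,m)$-system.
\end{thm}
\begin{proof}
The conclusion does not depend on the basis, and we write $P$ for $P(\bm y)$. Let $(x_1,\dots,x_n)$ be the $\Lang$-tuple; it will be clear that the number of its entries that we use is bounded in terms of $\Lang$ and $J$. Let $\nu$ be the largest cardinality of a set $A\subseteq[k]$ with $A^*\subseteq\Lang$. \smallskip

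\emph{Case 1: $\nu\leq1$.} Put $m\coloneqq2H+2$. Split the tuple into consecutive blocks of length $k+1$. On each block, choose a non-trivial combination $\sum_jc_jx_j$ such that $\sum_jc_jb_j(a)=0$ for all $a\in[k]$. We obtain a free tuple $\bm z$. If the residual of a word does not change during a block, the word is constant on that block, by \eqref{eq: A(Q)}. So the points of $P(\bm z)$ have fewer than $H$ non-zero coordinates. Colour each set of at most $H$ coordinates according to whether it is contained in the support of a point of $P(\bm z)$; all singletons are, since $\bm z$ is free. By Ramsey's theorem, after passing to a long subtuple, there is $1\leq r<H$ such that all points of $\bar P\coloneqq P(\bm z)$ have support of size at most $r$, and every set of $r$ coordinates is the support of a point.

Choose points $q_v\in\bar P$ ($v\in E$) with disjoint supports of size $r$. We can require that $q_{(i,1)}$ be a longest, and $q_{(i,2)}$ a shortest, non-zero point of $\bar P$ on its line through the origin. Condition \ref{R1} is clear.

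To check \ref{R2}, take $\Gamma$ with $|\suppt\Gamma|\geq m\geq4$ and assume $0\in\Lambda$. Points of $\bar P-\bar P$ have at most $2r$ non-zero coordinates. Hence the difference of two distinct elements of $\Lambda$ has exactly two non-zero entries, which are opposite and lie in the same $E_i$. Consequently, if two non-zero elements of $\Lambda$ have different supports, these share one index and the two elements agree there. Since not all supports coincide, it follows that distinct non-zero elements of $\Lambda$ have distinct supports. Pairwise intersecting pairs that cover at least four indices have a common index $u$. Thus $\Lambda\subseteq\{\lambda(\bm1_{\{v\}}-\bm1_{\{u\}})\colon v\in E_i\}$ for some $\lambda\neq0$ and $i$. Equality holds because $|\suppt\Gamma|\geq m$, and \ref{R2} follows.

Suppose that $p\mapsto\lambda p+t$ maps $\Delta_i$ into $\bar P$. Then $t$ has at most $2r<m$ non-zero coordinates, so its support misses that of some $q_v$, $v\in E_i$. As $\lambda q_v+t\in\bar P$, we get $t=0$. The choice of $q_{(i,1)}$ and $q_{(i,2)}$ now gives $\lambda=\pm1$. Finally, extend $\bm z$ to a basis of $W$, so that $\bar P$ is a coordinate projection of $P$. Among the at most two homotheties just found, take one, $h$, that is widest for the pair $q_{(i,1)},q_{(i,2)}$. Replace $\Delta_i$ by $h[\Delta_i]$, lift the pair as in Lemma \ref{lem: widest}, and lift the other points arbitrarily. That lemma gives \ref{R3} in $P$. \smallskip

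\emph{Case 2: $\nu\geq2$.} Put $m\coloneqq m_0+k+4$, with $m_0$ from Lemma \ref{lem: local}. Extend the $\Lang$-tuple to a basis of $W$. For $j\leq n$, let $P_j$ be the projection of $P$ onto the first $j$ coordinates, which we identify with $\Lang_j$. A word $w$ is \emph{rich} if $wA^*\subseteq\Lang$ for some $A$ of cardinality $\nu$; let $R_j\subseteq P_j$ be the set of rich points. The empty word is rich, prefixes of rich words are rich, and every rich word has at least $\nu$ rich extensions by one letter.

We build the points $q_v$ one coordinate at a time, keeping them rich until the last step. When a coordinate is to be added, $B_v$ denotes a fixed set of $\nu$ values that keep $q_v$ rich, and $z(v)$ denotes the value that is appended to $q_v$. The points $q_{(i,1)},q_{(i,2)}$ are called \emph{spare}, and the other $m-2$ points indexed by $E_i$ form the $i$-th \emph{core}. At level $j$, let $\mathscr H_i$ be the set of homotheties of $\R^j$ that map this core into $R_j$.

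\emph{Step 1: allowed extensions.} During Steps 2 and 3 we maintain the condition
\begin{equation}\label{eq: invariant}
 \mathscr H_i\text{ consists of the identity and at most one other map, of ratio }-1.
\end{equation}
It holds at level $1$ if each core exhausts $R_1$, which has between $2$ and $k$ points. Suppose that it holds at level $j$, and consider Lemma \ref{lem: widest} for the set $R_{j+1}$, the family $\mathscr H_i$, and a pair of points of the $i$-th core (with distinct indices). If the identity is widest, we extend the pair as in the lemma. Then \eqref{eq: invariant} persists for this core, whichever rich extensions are chosen for the other points.

If, for some core and some pair, the identity is not widest, we apply the other map to that core and extend it in the same manner. By Lemma \ref{lem: widest}, only the identity maps the new core into $R_{j+1}$. In this event we restart the construction from level $j+1$, with $J$ copies of the new core and arbitrary rich spare points. This happens at most once. So we may assume that, throughout Steps 2 and 3, the identity is widest for every pair in every core.

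In these two steps, $z$ is \emph{allowed} if one pair in each core is extended as in Lemma \ref{lem: widest} and $z(v)\in B_v$ for all other $v$. The pairs can be chosen outside any given set of $m_0$ indices. Hence, if all allowed $z$ are soluble, the second assumption of Lemma \ref{lem: local}\ref{local 1} holds.

\emph{Step 2: condition \ref{R1}.} If a non-zero $\alpha\in Z$ is in the kernel of $T$, there is an allowed $z$ with $\alpha\cdot z\neq0$, because any single entry of $z$ can be varied. After at most $Jm$ extensions we reach a level $n_0$ where \ref{R1} holds.

\emph{Step 3: condition \ref{R2}.} We first describe how to \emph{test} vectors $\alpha_1,\dots,\alpha_s\in\R^E$. A test consists of $sH$ consecutive rounds. Each round adds one coordinate for every $s$-tuple $(A_1,\dots,A_s)$ of subsets of $[k]$ of cardinality at most $\nu$. If this is the $j$-th coordinate, we put $C_l\coloneqq b_j[A_l]$ and append an allowed $z$ that is not soluble, if there is one. Otherwise we append any allowed $z$.

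\begin{claim}\label{claim: test}
Suppose that, at some level $j$ after the test, there is $t\in\R^j$ such that $t+T\alpha_l\in P_j$ for all $l$. Then, at some coordinate of the test, all allowed $z$ were soluble. Moreover, at that coordinate $|C_l|<\nu$ for every $l$ such that the part of $t+T\alpha_l$ preceding the test is not rich.
\end{claim}

Indeed, the residuals of the $s$ words $t+T\alpha_l$ change fewer than $sH$ times in total. So there is a round during which they are constant, say $Q_1,\dots,Q_s$. By \eqref{eq: A(Q)} we have $|A(Q_l)|\leq\nu$, with strict inequality if the word has an earlier prefix that is not rich. At the coordinate of this round devoted to $(A(Q_1),\dots,A(Q_s))$, the vector $z$ that we appended is soluble, as witnessed by the corresponding entry of $t$. By our rule, this proves the claim.

Now list all $\Gamma\subseteq P_{n_0}$ that lie in a coset of $T[Z]$ and satisfy $|\suppt\Gamma|\geq m$, and test the corresponding sets $\Lambda$ one after another. Let $n_1$ be the level that we reach. If $\Gamma\subseteq P_{n_1}$ is as in \ref{R2}, its set $\Lambda$ has been tested. By Claim \ref{claim: test} and Lemma \ref{lem: local}\ref{local 1}, there is $\gamma$ such that each $\alpha-\gamma$, $\alpha\in\Lambda$, has at most one non-zero entry. The sum of the entries of $\alpha-\gamma$ over any $E_i$ does not depend on $\alpha$, since $\Lambda\subseteq Z$. Hence $\Lambda-\gamma\subseteq\{\lambda\bm1_{\{v\}}\colon v\in E_i\}$ for some $\lambda\neq0$ and $i$, and equality holds as $|\suppt\Gamma|\geq m$. So \ref{R2} holds in $P_{n_1}$.

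\emph{Step 4: condition \ref{R3}.} Let $\mathscr H_i'$ be the set of $h\in\mathscr H_i$ that map the whole of $\Delta_i$ into $P_{n_1}$. Apply Lemma \ref{lem: widest} to the projection of $P$ onto $P_{n_1}$, the family $\mathscr H_i'$, and the two spare points. Replace $\Delta_i$ by $h[\Delta_i]$, with $h$ widest, and lift its spare points to $P$ as in the lemma. The core is still rich. By \eqref{eq: invariant} and the lemma, however the core is lifted, at most two homotheties will map $\Delta_i$ into $P$ in such a way that the image of the core is rich at level $n_1$.

It remains to rule out the homotheties $g$ of $\R^{n_1}$ that map $\Delta_i$ into $P_{n_1}$ and send a point of the core outside $R_{n_1}$. There are at most $|P_{n_1}|^2$ of them. We continue to extend the cores, now allowing all choices $z(v)\in B_v$. For each $i$ and each such $g$, with ratio $\lambda$, we test the vectors $\lambda\bm1_{\{v\}}$, where $v$ ranges over the indices of the $i$-th core. By Claim \ref{claim: test} and Lemma \ref{lem: local}\ref{local 2}, no homothety inducing $g$ maps the extended core into the corresponding $P_j$. After all these tests we lift the cores to $P$ arbitrarily, and \ref{R3} holds.
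\end{proof}

\section{Lineability results}\label{sec: lineability}
The \emph{Bohr topology} on $\Z$ is the coarsest topology for which all characters $n\mapsto e^{2\pi i\theta n}$ are continuous. It is Hausdorff, residue classes are open and closed, and every non-empty open set has bounded gaps. Our last ingredient is an equidistribution lemma. The estimate of the character sum in its proof is the one used by Babai, Nisan, and Szegedy \cite{BNS} for the generalised inner product.

\begin{lem}\label{lem: polynomial}
Let $m\geq2$ and let $O\subseteq\Z$ be a Bohr open set containing an odd integer. The following holds for all large $J$. Let $f$ be a multilinear polynomial with integer coefficients in the variables $(\sigma_v)_{v\in E}$, of the form
\begin{equation}\label{eq: polynomial}
 f(\sigma)=\sum_{i=1}^Jw_i\prod_{v\in E_i}\sigma_v+(\text{terms of degree less than }m),\qquad w_i\in\{\pm1,\pm2\}.
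\end{equation}
If $f(0)$ is odd, then $f(\sigma)\in O$ for some $\sigma\in\{0,1\}^E$.
\end{lem}
\begin{proof}
Let $\sigma,\sigma'$ be independent and uniformly distributed in $\{0,1\}^E$, and let $\chi$ be a character with $\chi(2)\neq1$. Split the variables into the $m$ groups $[J]\times\{j\}$, and apply the Cauchy--Schwarz inequality once for each group. Every monomial of degree less than $m$ misses a group and cancels, so
\begin{equation*}
 |\mathbb E\chi(f)|^{2^m}\leq\mathbb E\,\chi\Bigl(\sum_iw_i\prod_{v\in E_i}(\sigma_v-\sigma'_v)\Bigr)=\prod_{i=1}^J\Bigl(1-\frac{1-\operatorname{Re}\chi(w_i)}{2^m}\Bigr).
\end{equation*}
Thus $\mathbb E\chi(f)\to0$ as $J\to\infty$, uniformly in $f$. Moreover, $f$ is odd with probability at least $2^{-m}$. Indeed, this is the standard lower bound for the probability that a non-zero multilinear polynomial of degree at most $m$ over $\Z/2\Z$ does not vanish.

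Take an odd $a\in O$. There are characters $\chi_1,\dots,\chi_r$ and $\eta\in(0,1)$ such that the function $\varphi(n)\coloneqq\frac1{2r}\sum_l(1+\operatorname{Re}\chi_l(n-a))$ is at most $\eta$ outside $O$. The odd $n$ with $\varphi(n)>(1+\eta)/2$ form a non-empty open set. Hence, for a large integer $s$, the mean $\mu$ of $\varphi^s-\eta^s$ over the odd integers is positive. The function $\Phi\coloneqq(\varphi^s-\eta^s)\bm1_{2\Z+1}$ is the sum of $\mu\bm1_{2\Z+1}$ and a linear combination of characters $\chi$ with $\chi(2)\neq1$. So $\mathbb E\Phi(f)\geq2^{-m}\mu-o(1)>0$. Since $\Phi\leq0$ outside $O$, we are done.
\end{proof}

We can now prove the finite form of our result.

\begin{thm}\label{thm: finite}
Let $k\geq2$ and let $O\subseteq\Z$ be a Bohr open set containing an odd integer. There is $d$ such that the span of every free $k$-bounded tuple of length $d$ contains a non-zero vector $z$ with $|\rL_z|\in O$.
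\end{thm}
\begin{proof}
Say that a subspace of $\mathcal F$ \emph{avoids} $O$ if it contains no such vector, and assume that there are arbitrarily long free $k$-bounded tuples whose spans avoid $O$. By Lemma \ref{lem: Ramsey} and Theorem \ref{thm: odd}, there are $k_1$ and finite-dimensional spaces $W_n$ avoiding $O$ such that $N(W_n)$ is odd and $W_n$ contains a free $k_1$-bounded tuple of length $n$. Apply Lemma \ref{lem: Ramsey} again, to these tuples. Let $m$ be given by Theorem \ref{thm: rigid} for the resulting language, and $J$ by Lemma \ref{lem: polynomial}. Then there is a space $W=W_n$ of dimension larger than $Jm$, with a basis $\bm y$, such that $P\coloneqq P(\bm y)$ contains a rigid $(J,m)$-system.

For $\sigma\in\{0,1\}^E$, let $U_\sigma$ be the image under $T$ of the vectors of $Z$ that vanish wherever $\sigma$ does. Let $f(\sigma)$ be the number of cosets of $U_\sigma$ that meet $P$. The non-empty subsets $\Gamma$ of a non-empty finite set satisfy $\sum_\Gamma(-1)^{|\Gamma|-1}=1$. Using this in each coset, we get
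\begin{equation*}
 f(\sigma)=\sum_\Gamma(-1)^{|\Gamma|-1}\prod_{v\in\suppt\Gamma}\sigma_v,
\end{equation*}
where $\Gamma$ ranges over the non-empty subsets of $P$ that lie in a coset of $T[Z]$. By \ref{R2}, the only terms of degree at least $m$ come from the homothetic images of the sets $\Delta_i$. Each image of $\Delta_i$ has $m$ points and support $E_i$, and there are one or two of them, by \ref{R3}. So $f$ has the form \eqref{eq: polynomial}. Since $f(0)=N(W)$ is odd, Lemma \ref{lem: polynomial} gives $f(\sigma)\in O$ for some $\sigma$. By Lemma \ref{lem: cosets}, $W$ does not avoid $O$, a contradiction.
\end{proof}

\begin{thm}\label{thm: main}
Let $A\subseteq\{2,3,\dots\}$ and suppose that $\rL(A)$ is $\omega_1$-lineable. Then $A\cap O$ is infinite for every Bohr open set $O$ that contains an odd integer. In particular, $A\cap(a+g\Z)$ is infinite for every odd $a$ and every $g\geq1$.
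\end{thm}
\begin{proof}
Take a subspace of $\rL(A)\cup\{0\}$ with an uncountable basis. Infinitely many vectors of the basis have the same number of accumulation points, and they form free tuples because $1\notin A$. By Theorem \ref{thm: finite}, $A$ meets $O$. The same applies to $O\setminus F$ for every finite set $F$, since $O\setminus F$ is open and contains an odd integer.
\end{proof}

\begin{cor}\label{cor: even}
$\rL(\{2,4,6,\dots\})$ is not $\omega_1$-lineable. More precisely, for every $k$ there is $d(k)$ such that no subspace of $\rL(\{2,4,6,\dots\})\cup\{0\}$ contains $d(k)$ linearly independent vectors with at most $k$ accumulation points.
\end{cor}
\begin{proof}
Take $O=2\Z+1$ in Theorems \ref{thm: main} and \ref{thm: finite}.
\end{proof}

In the same way, $\rL(A)$ is not $\omega_1$-lineable when $A$ is contained in a residue class modulo some $g\geq3$, or consists of primes, or of squarefree numbers. For sets defined by congruences we obtain a complete answer.

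\begin{cor}\label{cor: periodic}
Let $A\subseteq\{2,3,\dots\}$ be eventually periodic or, more generally, agree with a Bohr closed set on all large integers. The following are equivalent:
\begin{enumerate}[label={\normalfont(\roman*)}]
 \item\label{per 1} $\rL(A)$ is maximal lineable;
 \item\label{per 2} $\rL(A)$ is $\omega_1$-lineable;
 \item\label{per 3} $A$ contains all sufficiently large odd integers.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly, \ref{per 1} implies \ref{per 2}. If \ref{per 3} fails, the complement of the closed set is open, contains an odd integer, and has finite intersection with $A$. So \ref{per 2} fails, by Theorem \ref{thm: main}.

For the last implication we modify the construction in the proof of \cite[Theorem 5.9]{LRS}. It provides $\mathfrak c$ sequences such that $P(\bm x)=\{-1,0,1\}^d$ for every tuple $\bm x$ of $d$ distinct ones. Split them into $\mathfrak c$ groups of size $n$, and replace each group $x_0,\dots,x_{n-1}$ by $\sum_j3^jx_j$. For a non-trivial combination $z$ of the new vectors, $\rL_z$ is finite, symmetric, contains $0$, and has at least $3^n$ points. Under \ref{per 3}, we have $z\in\rL(A)$ if $n$ is large.
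\end{proof}

\section{Final remarks}\label{sec: final}
\subsection{Projections of finite sets}
Every non-empty finite subset of $\R^d$ has the form $P(\bm x)$, and $\bm x$ is free precisely when the set is not contained in a hyperplane. Following \cite{KN1}, call such a set \emph{all-even} if every non-zero functional takes an even number of values on it. A set in a hyperplane is not all-even, so Theorem \ref{thm: finite} has the following consequence.

\begin{cor}
For every $k$ there is $d_0$ such that, if $d\geq d_0$ and $B_1,\dots,B_d\subseteq\R$ have at most $k$ elements each, then no non-empty subset of $B_1\times\dots\times B_d$ is all-even.
\end{cor}

Since Theorem \ref{thm: finite} is a statement about finite sets, Theorem \ref{thm: main} holds as well for spaces of finitely valued real functions on an arbitrary set, with the range in place of $\rL_x$.

\subsection{Further research}
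Uncountability was used only to obtain many independent vectors with a bounded number of accumulation points, and Example \ref{ex: product} finds an odd number in a case where no such bound is available. In general, however, our argument depends on the finiteness of $\mathscr Q$, and we have no substitute for it. A positive answer to the next question would dispose of what remains of \cite[Problem 6.3]{LRS}.

\begin{probl}
Does Theorem \ref{thm: main} hold when $\rL(A)$ is merely lineable?
\end{probl}

In uncountable dimension, we know of no obstruction to a stronger conclusion.

\begin{probl}
Does Corollary \ref{cor: periodic} hold for every $A\subseteq\{2,3,\dots\}$?
\end{probl}

\end{document}
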